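\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\S{\mathbb{S}}
\def\L{\mathcal{L}}
\def\rd{\mathrm{d}}
\def\id{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Yaglom limit for anisotropic stable processes in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strictly $\alpha$-stable L\'evy process killed outside an open cone has a Yaglom limit, attained in total variation at a power rate, provided the killed process is irreducible and the spectral measure either charges the cone or vanishes to infinite order at it. The cone needs no regularity and the L\'evy measure may be singular. In particular, the limit exists for the isotropic process in every open cone, and for symmetric processes with $C^\infty$ spectral density in every connected open cone. We also treat independent components in smooth convex cones, and we construct the entrance law from the vertex. In full generality the limit does not exist: we give counterexamples in the quadrant, with spectral densities of any finite smoothness, and for independent components.

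The proofs rest on quasi-compactness of the killed Ornstein--Uhlenbeck semigroup and do not use Harnack inequalities.

\medskip
\noindent{\sc Keywords.} Yaglom limit $\star$ stable process $\star$ cone $\star$ spectral measure $\star$ entrance law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0<\alpha<2$, $d\ge1$, and let $X$ be a strictly $\alpha$-stable L\'evy process in $\R^d$. Its L\'evy measure is
\[
\nu(A)=\int_{\S}\int_0^\infty \id_A(r\theta)\,r^{-1-\alpha}\,\rd r\,\sigma(\rd\theta),
\]
where the \emph{spectral measure} $\sigma$ is a finite measure on the unit sphere $\S$. We always assume that $\sigma$ is not concentrated on a proper linear subspace. A \emph{cone} is any nonempty open set $\Gamma\subset\R^d\setminus\{0\}$ with $r\Gamma=\Gamma$ for $r>0$. We write $\tau_D$ for the first exit time of $X$ from $D$, and $\tau=\tau_\Gamma$. The cone is \emph{irreducible} if
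\[
\P_x(X_t\in U,\ \tau>t)>0\quad\text{for all $x\in\Gamma$, $t>0$ and nonempty open $U\subset\Gamma$}.
\]
Without such an assumption the long-time behavior may depend on $x$; Lemma~\ref{l:irr} shows that it is mild. A convex cone is called \emph{smooth} if each point of $\partial\Gamma\cap\S$ lies on the boundary of a ball of fixed radius contained in $\Gamma$. The position of $\sigma$ relative to the cone is measured by
\[
\omega(\eps)=\sigma\{\theta\in\S:\dist(\theta,\Gamma)\le\eps\},\qquad 0<\eps\le1 .
\]

\begin{thm}\label{t:main}
Let $\Gamma$ be an irreducible cone, and assume one of the following:
\begin{itemize}
\item[(A)] $\sigma(\Gamma)>0$;
\item[(B)] $\omega(\eps)=O(\eps^a)$ for every $a>0$;
\item[(C)] $X$ is symmetric, $\Gamma$ is convex and smooth, and $\omega(\eps)$ is comparable to $\eps^a$ for some $a\ge0$.
\end{itemize}
Then there are a probability measure $\mu$ on $\Gamma$ and a number $\eta>0$ such that
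\begin{equation}\label{e:main}
\sup_{A}\Big|\P_x\Big(\frac{X_t}{t^{1/\alpha}}\in A\,\Big|\,\tau>t\Big)-\mu(A)\Big|
\le C(x)\Big(\frac{|x|}{t^{1/\alpha}}\Big)^{\eta},\qquad x\in\Gamma,\ t>0 .
\end{equation}
Here $C(x)<\infty$ depends only on $x/|x|$, and in case {\rm(A)} it does not depend on $x$.
\end{thm}

We call $\mu$ the Yaglom limit.

\begin{cor}\label{c:cases}
The estimate \eqref{e:main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma$ has full support, for instance $X$ is isotropic, and $\Gamma$ is an arbitrary cone;
\item[(ii)] $X$ is symmetric, $\sigma$ has a $C^\infty$ density, and $\Gamma$ is an arbitrary connected cone;
\item[(iii)] $X$ is symmetric, $\sigma$ has finite support, for instance $X$ has independent components, and $\Gamma$ is a smooth convex cone or a planar sector.
\end{itemize}
\end{cor}

One would expect irreducibility alone to suffice. This is false, and neither (ii) nor (iii) survives the obvious relaxation.

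\begin{thm}\label{t:counter}
Let $d=2$ and $0<\alpha<2$. There are a symmetric $\alpha$-stable process $X$ and an irreducible cone $\Gamma$ such that for no $x\in\Gamma$ do the laws $\P_x(t^{-1/\alpha}X_t\in\cdot\,|\,\tau>t)$ converge weakly, as $t\to\infty$, to a probability measure concentrated on $\Gamma$. We may require either of the following:
\begin{itemize}
\item[(a)] $\Gamma=(0,\infty)^2$ and $\sigma$ has a density of class $C^N$, where $N$ is any given integer;
\item[(b)] the components of $X$ are independent and identically distributed.
\end{itemize}
\end{thm}

The Yaglom limit for the isotropic process in Lipschitz cones is due to Bogdan, Palmowski and Wang \cite{BPW}. It built on the estimates of Ba\~nuelos and Bogdan \cite{BB}, and followed the one-dimensional results of Haas and Rivero \cite{HR}. It was extended to fat cones by Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP}. Le\.zaj \cite{L} then treated, in fat cones, spectral densities bounded away from zero and infinity. These two papers are the closest to ours, and their Yaglom limit theorems follow from case (A), see also Corollary~\ref{c:init}. Their proofs need the boundary Harnack principle and the approximate factorization of the heat kernel, as in \cite{BGR}, and give no rate of convergence. For related results on conditioned processes and on random walks see \cite{KRS,CDPW}. Armstrong, Bogdan, Grzywny, Le\.zaj and Wang \cite{ABGLW} proved universality of the limit among unimodal processes. They listed as open the case of non-Lipschitz cones and that of anisotropic stable processes, even with independent components. Theorems~\ref{t:main} and~\ref{t:counter} address both questions.

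We work with the killed Ornstein--Uhlenbeck semigroup. In Doob-transformed form it was brought to this subject in \cite{BJKP,BKLP}. We do not transform it, so no harmonic function has to be known in advance. Instead we bound its essential spectral radius by a Lyapunov function. This is a known route to quasi-stationary distributions, see Guillin, Nectoux and Wu \cite{GNW} and Villemonais \cite{V}. The difficulty here is that heavy tails limit the admissible Lyapunov functions, so the bound is positive and the spectral radius has to be shown to exceed it. We do so by counting the times at which one long jump can be made. Uniformity in case (A) comes from a comparison with the mean exit time, an idea taken from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}.

Our exponent $\eta$ is not explicit. When $\sigma$ does not charge $\Gamma$ but (B) fails, we give a sufficient condition with a sharp threshold (Theorem~\ref{t:general}), but not a characterization.

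Section~\ref{s:prel} collects the tools. Section~\ref{s:full} states the general criterion, the asymptotics of the survival probability and the results on the entrance law. The positive results are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:counter} in Section~\ref{s:counter}.

\section{Preliminaries}\label{s:prel}

All sets and functions are Borel. The letters $c,C$ denote positive constants which may change from line to line, and $f\approx g$ means $cg\le f\le Cg$. We put $\Gamma_r=\Gamma\cap B(0,r)$ and $\delta(x)=\dist(x,\Gamma^c)\le|x|$.

The increment $X_t-X_0$ has a bounded continuous density $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$. For a certain $\mathbf b\in\R^d$ the generator of $X$ is
\[
\L g(x)=\mathbf b\cdot\nabla g(x)+\int\big[g(x+z)-g(x)-z\cdot\nabla g(x)\id_{|z|\le1}\big]\nu(\rd z).
\]
We use this formula for every $g\ge0$ which is $C^2$ near $x$. Take a smooth $g\ge0$ with $g(0)=0$ and $g=1$ outside the unit ball. Dynkin's formula and scaling give, for bounded stopping times $T$,
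\begin{equation}\label{e:exit}
\P_x(|X_T-x|\ge r)\le Cr^{-\alpha}\,\E_xT,\qquad r>0 .
\end{equation}
If $D$ is open, $x\in D$, and $g(u,y)\ge0$ vanishes for $y$ within a fixed positive distance of $D$, then the Ikeda--Watanabe formula \cite{IW} states that
\begin{equation}\label{e:IW}
\E_x[g(\tau_D,X_{\tau_D});\tau_D<\infty]=\E_x\int_0^{\tau_D}\!\!\int g(u,X_u+z)\,\nu(\rd z)\,\rd u .
\end{equation}

Let $P^D_tf(x)=\E_x[f(X_t);\tau_D>t]$ and $P_t^D(x,A)=P^D_t\id_A(x)$. For cones,
\begin{equation}\label{e:scal}
P^\Gamma_t[f(\lambda\,\cdot)](x)=P^\Gamma_{\lambda^\alpha t}f(\lambda x),\qquad\lambda>0 .
\end{equation}
If $|f|\le1$ and $0<u<t$, then $P^D_tf(x)$ differs from $\E_xP^D_{t-u}f(X_u)$ by at most $\P_x(\tau_D\le u)$. By \eqref{e:exit} and the continuity of translations in $L^1$, the map $x\mapsto P^D_t(x,\cdot)$ is therefore continuous on $D$ in total variation. The same holds for the kernel $\hat P^D_t$ of $-X$, which is adjoint to $P^D_t$ with respect to the Lebesgue measure \cite[Chapter II]{Be}. If $k$ is a bounded, jointly measurable density of $P^\Gamma_{t/3}$, then
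\[
p^\Gamma_t(x,y)=\iint P^\Gamma_{t/3}(x,\rd z)\,k(z,w)\,\hat P^\Gamma_{t/3}(y,\rd w)
\]
is a continuous density of $P_t^\Gamma(x,\rd y)$ and of $\hat P^\Gamma_t(y,\rd x)$. This heat kernel is bounded by $p_t(y-x)$ and satisfies the Chapman--Kolmogorov equations. By scaling, it is jointly continuous in $(t,x,y)$. For small $u$ the function $p_u^\Gamma(\cdot,y)$ has a positive integral, and $p^\Gamma_t(x,y)=P^\Gamma_{t-u}[p^\Gamma_u(\cdot,y)](x)$. Hence for irreducible cones
\begin{equation}\label{e:pos}
p^\Gamma\text{ is bounded away from zero on compact subsets of }(0,\infty)\times\Gamma\times\Gamma .
\end{equation}

\begin{lemm}\label{l:super}
If $V\ge0$ is $C^2$ on $\Gamma$ and $\L(\id_\Gamma V)\le bV$ on $\Gamma$ for some $b\ge0$, then $P^\Gamma_tV\le e^{bt}V$.
\end{lemm}
\begin{proof}
Let $U$ be open with compact closure in $\Gamma$. Take $\chi\in C_c^\infty(\Gamma)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline U$. Then $\L(\chi V)\le b\chi V$ on $U$, so $P^U_tV\le e^{bt}V$ by Dynkin's formula. As $U\uparrow\Gamma$, quasi-left-continuity gives $\tau_U\uparrow\tau$ almost surely, and monotone convergence applies.
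\end{proof}

\begin{lemm}\label{l:irr}
A cone is irreducible if any two of its points are joined by a finite chain of its points with increments in $\supp\nu$. This holds if $\supp\sigma=\S$; or if $\Gamma$ is connected and $\sigma$ is not concentrated on a closed hemisphere; or if $X$ is symmetric and $\sigma(\Gamma)>0$.
\end{lemm}
\begin{proof}
Let $U$ be a ball with $\overline U\subset\Gamma$, and fix a chain from $x$ to $U$. Split $X$ into the compound Poisson process of jumps longer than half of the shortest increment, and an independent remainder. For small $t$, with positive probability the former follows the chain closely and the latter stays small up to time $t$. So $P^\Gamma_t(x',U)>0$ for all $t\le t_0$ and all $x'$ near $x$. By compactness one $t_0$ serves all starting points in $\overline U\cup\{x\}$, and the Markov property gives all $t>0$.

If $\supp\sigma=\S$, one step suffices. In the second case there are $\theta_1,\dots,\theta_m\in\supp\sigma$ such that every vector $v$ equals $\sum c_i\theta_i$ with $0\le c_i\le C|v|$. Thus nearby points are joined, and we use connectedness. In the third case take $\theta\in\Gamma\cap\supp\sigma$. For $x,y\in\Gamma$ and large $r$, the points $x+r\theta$ and $y+r\theta$ lie in one ball contained in $\Gamma$, and they are joined as in the second case.
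\end{proof}

We end with two facts on symmetric processes. The one-dimensional symmetric stable process starting at $y>0$ stays positive until time $t$ with probability comparable to $1\wedge y^{\alpha/2}t^{-1/2}$ \cite[Chapter VIII]{Be}. Projecting on the normal of a supporting hyperplane, we get for symmetric $X$ and convex open $D$,
\begin{equation}\label{e:half}
\P_x(\tau_D>t)\le Ct^{-1/2}\dist(x,D^c)^{\alpha/2}.
\end{equation}
Next, let $\Delta^{\alpha/2}$ be the one-dimensional fractional Laplacian and $\rho(y)=(y(1-y))_+^{\alpha/2}$. By the formulas of Getoor \cite{Ge} and Dyda \cite{Dy}, for some $c_\alpha>0$,
\begin{equation}\label{e:getoor}
\Delta^{\alpha/2}\rho=-c_\alpha\quad\text{and}\quad\Delta^{\alpha/2}(y\rho)\text{ is affine on }(0,1).
\end{equation}
For symmetric $X$, the operator $\L$ is an average of such operators along lines. So \eqref{e:getoor} and Dynkin's formula yield
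\begin{equation}\label{e:ball}
\E_y\tau_{B(0,r)}=c\,(r^2-|y|^2)^{\alpha/2},\qquad |y|<r .
\end{equation}

\section{Full picture}\label{s:full}

In this section and the next, $\Gamma$ is irreducible. Theorem~\ref{t:main} follows from one criterion. We say that (H) holds if there are $a\ge0$ and $0\le\kappa<\alpha$, with $\kappa=0$ when $\sigma(\Gamma)>0$, such that
\begin{itemize}
\item[(H1)] $\omega(\eps)\le C\eps^a$ for $0<\eps\le1$;
\item[(H2)] $\P_x(\tau>1)\le C\delta(x)^\kappa$ for $x\in\Gamma$;
\item[(H3)] $\E_x\tau^q=\infty$ for some $x\in\Gamma$ and some $q$ with $0<\alpha q<\alpha+a+\kappa$.
\end{itemize}
The first two conditions always hold with $a=\kappa=0$. If $\sigma(\Gamma)>0$, this is the only possible choice.

\begin{thm}\label{t:general}
Assume {\rm(H)}. There exist $\beta\in[0,\alpha+a+\kappa)$, $\eta>0$, a probability measure $\mu$ on $\Gamma$, and a continuous function $M>0$ on $\Gamma$, homogeneous of degree $\beta$ and bounded on $\Gamma_1$, such that $P_t^\Gamma M=M$ for $t>0$ and
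\begin{equation}\label{e:general}
\Big|t^{\beta/\alpha}\,\E_x\big[f(t^{-1/\alpha}X_t);\tau>t\big]-M(x)\mu(f)\Big|\le C\,m(x)\big(|x|t^{-1/\alpha}\big)^\eta
\end{equation}
whenever $|f|\le1$, $x\in\Gamma$ and $|x|^\alpha\le t$. Here $m=M$ if $\sigma(\Gamma)>0$, and $m(x)=|x|^\beta$ otherwise. Moreover, $\mu$ is quasi-stationary:
\begin{equation}\label{e:qsd}
\P_\mu\big((1+t)^{-1/\alpha}X_t\in A,\ \tau>t\big)=(1+t)^{-\beta/\alpha}\mu(A),\qquad t\ge0 .
\end{equation}
\end{thm}

In particular, $\P_x(\tau>t)\sim M(x)t^{-\beta/\alpha}$, with a power error term. The threshold $\alpha+a+\kappa$ in (H3) cannot be increased, see the end of Section~\ref{s:quadrant}.

\begin{prop}\label{p:verify}
Each of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)} implies {\rm(H)}.
\end{prop}

By \eqref{e:general}, $t^{\beta/\alpha}\P_x(\tau>t)\le C|x|^\beta$ when $|x|^\alpha\le t$, and this is trivial when $|x|^\alpha>t$. Dominated convergence gives the next result. Under (A) we have $\beta<\alpha$, so it weakens the moment of order $\alpha$ required in \cite{BKLP,L}.

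\begin{cor}\label{c:init}
Assume {\rm(H)}. If $\pi$ is a probability measure on $\Gamma$ with $\int|x|^\beta\pi(\rd x)<\infty$, then $\P_\pi(t^{-1/\alpha}X_t\in\cdot\,|\,\tau>t)\to\mu$ in total variation.
\end{cor}

The entrance law of \cite{BPW} also extends.

\begin{thm}\label{t:entrance}
Assume {\rm(H)}. The measure $\mu$ has a continuous, strictly positive density $n_1$. The function $n_t(y)=t^{-(d+\beta)/\alpha}n_1(t^{-1/\alpha}y)$ satisfies $n_{t+s}(y)=\int n_t(z)p^\Gamma_s(z,y)\,\rd z$ and
\begin{equation}\label{e:hk}
|p^\Gamma_t(x,y)-M(x)n_t(y)|\le Ct^{-(d+\beta)/\alpha}m(x)\big(|x|t^{-1/\alpha}\big)^\eta,\qquad x,y\in\Gamma,\ |x|^\alpha\le t/2 .
\end{equation}
If $X$ is isotropic, then in every cone
\begin{equation}\label{e:n1}
n_1(y)\approx\frac{\E_y[\tau\wedge1]}{(1+|y|)^{d+\alpha}},\qquad y\in\Gamma .
\end{equation}
\end{thm}

Thus, under (A), $p_t^\Gamma(x,y)/\P_x(\tau>1)\to n_t(y)$ uniformly in $y$ as $x\to0$ in $\Gamma$ in any manner. For Lipschitz cones, \eqref{e:n1} was proved in \cite{BPW} with $\P_y(\tau>1)$ in the numerator.

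\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:verify}}\label{s:verify}
For a closed ball $K\subset\Gamma$ let $\phi_t(x)=P^\Gamma_t(x,t^{1/\alpha}K)$. Apply the Markov property and scaling on consecutive time intervals of lengths $t,t^2,\dots,t^n$. This gives
\begin{equation}\label{e:iter}
\P_x(\tau>t^n)\ge\big(\inf_K\phi_t\big)^n,\qquad x\in K .
\end{equation}
By \eqref{e:pos}, $\inf_K\phi_2>0$, so $\E_x\tau^q=\infty$ for some $q$. Under (B) we take $\kappa=0$ and $a$ large, and (H) follows.

Under (A) we take $a=\kappa=0$. Under (C) we may assume $\sigma(\Gamma)=0$; we take the given $a$, and $\kappa=\alpha/2$, which is allowed by \eqref{e:half}. Put $b=a+\kappa$ and $q_0=1+b/\alpha$. We claim that there are $K$ and $c$ such that, for every $R>0$ and all $t\ge t(R)$,
\begin{equation}\label{e:boot}
t^{q_0}\phi_t(x)\ge c\,\E_x\int_0^{\tau_{\Gamma_R}\wedge R}\delta(X_u)^b\,\rd u,\qquad x\in\Gamma_R .
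\end{equation}

Let us first deduce (H3). The right-hand side is positive, so $\phi_t(x)\ge c(x)t^{-q_0}$ for large $t$. Consequently,
\[
\E_x\int_0^\tau\delta(X_u)^b\,\rd u\ge c\int_1^\infty u^{b/\alpha}\phi_u(x)\,\rd u=\infty,\qquad x\in\Gamma .
\]
Thus the right-hand side of \eqref{e:boot} increases to infinity with $R$. It is continuous in $x$, so the divergence is uniform on $K$ by Dini's theorem. Hence $\inf_K\phi_t\ge2t^{-q_0}$ for some $t>2$. Define $q\in(0,q_0)$ by $t^q=t^{q_0}/2$. By \eqref{e:iter}, $\P_x(\tau>t^n)\ge t^{-nq}$ for all $n$, so $\E_x\tau^q=\infty$.

\emph{Proof of \eqref{e:boot} under {\rm(A)}.} Choose $\theta\in\Gamma\cap\supp\sigma$ and $L>7$ so large that $K=\overline{B(L\theta,4)}\subset\Gamma$. For $y\in\Gamma_2$ we have $\nu(K-y)\ge\nu(B(L\theta,2))>0$. By \eqref{e:IW}, the process leaves $\Gamma_2$ before time $1/2$ by a jump to $K$ with probability at least $c\,\E_x[\tau_{\Gamma_2}\wedge\frac12]$. The strong Markov property and \eqref{e:pos} give
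\begin{equation}\label{e:onejump}
P^\Gamma_1(x,K)\ge c\,\E_x[\tau_{\Gamma_2}\wedge1],\qquad x\in\Gamma_2 .
\end{equation}
By scaling, $t\phi_t(x)\ge c\,\E_x[\tau_{\Gamma_{2t^{1/\alpha}}}\wedge t]$, which implies \eqref{e:boot}.

\emph{Proof of \eqref{e:boot} under {\rm(C)}.} Let $K\subset\Gamma$ be any closed ball. We first show that
\begin{equation}\label{e:hopf}
P^\Gamma_v(z,K)\ge c\,\delta(z)^{\alpha/2},\qquad z\in\Gamma,\quad\tfrac12\le|z|\le3,\quad\tfrac12\le v\le1 .
\end{equation}
By \eqref{e:pos} we may assume that $\delta(z)$ is small. Then $z$ lies in a ball $B\subset\Gamma$ of fixed radius with $\dist(z,B^c)=\delta(z)$. Let $h(y)=\E_y\tau_B$. By the Markov property, \eqref{e:ball} and \eqref{e:half},
\[
P^B_uh(z)=h(z)-\E_z[\tau_B\wedge u]\ge(c-C\sqrt u)\,\delta(z)^{\alpha/2}.
\]
Fix $u\le1/4$ for which $c-C\sqrt u>0$. Since $h$ is bounded and $P^B_u1(z)\le C\delta(z)^{\alpha/2}$, there is $c'>0$ such that $P_u^B(z,\{h\ge c'\})\ge c'\delta(z)^{\alpha/2}$. All the sets $\{h\ge c'\}$ so obtained lie in one compact subset of $\Gamma$. Now \eqref{e:hopf} follows from \eqref{e:pos}.

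Let $t=r^\alpha$ with $r\ge4R$ and $t\ge2R$, and let $y\in\Gamma_R$. Consider the jumps $s\theta$ with $r\le s\le2r$ and $\dist(\theta,\Gamma)\le\delta(y)/(4r)$. Their intensity is at least $cr^{-\alpha}(\delta(y)/r)^a$. By convexity, $\delta(y+w)\ge\delta(y)$ for $w\in\overline\Gamma$. So these jumps lead from $y$ to points $z$ with $r/2\le|z|\le3r$ and $\delta(z)\ge\delta(y)/2$. By \eqref{e:hopf} and scaling, $P^\Gamma_{t-u}(z,rK)\ge c(\delta(y)/r)^{\alpha/2}$ for $0\le u\le R$. The strong Markov property and \eqref{e:IW} with $D=\Gamma_R$ give \eqref{e:boot}. \qed

\subsection{Quasi-compactness}
Assume (H). Fix $\gamma$ with $\kappa\vee\alpha q<\gamma<\alpha+a+\kappa$, and $p>1$ with $p\kappa<\alpha$ and $p(\gamma-\kappa)<\alpha+a$. Let
\[
W(x)=(1+\delta(x))^\kappa(1+|x|)^{\gamma-\kappa},
\]
and let $\mathcal B$ be the Banach space of complex functions on $\Gamma$ with finite norm $\|f\|=\sup|f|/W$. Define
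\[
Q_sf(x)=P^\Gamma_{1-e^{-s}}f(e^{-s/\alpha}x)=\E_x\big[f(e^{-s/\alpha}X_{e^s-1});\,\tau>e^s-1\big],\qquad s\ge0 .
\]
By \eqref{e:scal} we have $Q_sQ_u=Q_{s+u}$ and
\begin{equation}\label{e:inter}
P^\Gamma_1f(e^{-s/\alpha}x)=P^\Gamma_1Q_sf(x).
\end{equation}

\begin{lemm}\label{l:moment}
We have $P^\Gamma_tW^p\le Ce^{Ct}W^p$ for $t>0$.
\end{lemm}
\begin{proof}
Let $V$ be the convolution of $W^p$ with a smooth probability density supported in the unit ball. Then $V\approx W^p$, and the first two derivatives of $V$ are bounded by $CW^p$. We estimate $\L(\id_\Gamma V)(x)$ from above for $x\in\Gamma$. The drift and the jumps of length at most $1$ contribute at most $CW^p(x)$. For $1<r\le1+|x|$ we have $W(x+r\theta)\le Cr^\kappa W(x)$. Since $p\kappa<\alpha$, these jumps also contribute at most $CW^p(x)$.

Let $r>1+|x|$ and $x+r\theta\in\Gamma$. Then $\dist(\theta,\Gamma)\le|x|/r$. If $\kappa>0$, then $r\theta\notin\Gamma$ for $\sigma$-almost every $\theta$, so $\delta(x+r\theta)\le|x|$. In either case $W(x+r\theta)\le C(1+|x|)^\kappa r^{\gamma-\kappa}$. By (H1), these jumps contribute at most
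\[
C(1+|x|)^{p\kappa+a}\int_{1+|x|}^\infty r^{p(\gamma-\kappa)-a-\alpha-1}\,\rd r=C(1+|x|)^{p\gamma-\alpha}\le CW^p(x).
\]
Lemma~\ref{l:super} completes the proof.
\end{proof}

Since $W(\lambda y)\le W(y)$ for $\lambda\le1$, the operators $Q_s$ are bounded on $\mathcal B$, locally uniformly in $s$. We write $Q=Q_1$.

\begin{lemm}\label{l:qc}
The operator $Q$ maps $\mathcal B$ into continuous functions. For $n\ge2$, the distance from $Q^n$ to the compact operators is at most $Ce^{-n\gamma/\alpha}$.
\end{lemm}
\begin{proof}
Fix $R>0$. The measures $Q(x,\cdot)$, $x\in\Gamma_R$, are tight in $\R^d$ and have uniformly bounded densities. Hence $\sup_{x\in\Gamma_R}Q(x,\Gamma\setminus F)\to0$ as compact sets $F$ exhaust $\Gamma$. By H\"older's inequality and Lemma~\ref{l:moment},
\begin{equation}\label{e:ui}
\|\id_{\Gamma_R}Q\id_{\Gamma\setminus F}\|\to0 .
\end{equation}
Together with continuity of $Q(x,\cdot)$ in total variation, this shows that $\{Qf:\|f\|\le1\}$ is equicontinuous on compact subsets of $\Gamma$. So $\id_FQ$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{e:ui}, $\id_{\Gamma_R}Q^n$ is the norm limit of $\id_{\Gamma_R}Q\id_FQ^{n-1}$, and hence is compact. It remains to prove, with $C$ independent of $n$, that
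\begin{equation}\label{e:drift}
\limsup_{|x|\to\infty}Q^nW(x)/W(x)\le Ce^{-n\gamma/\alpha}.
\end{equation}

Put $t=e^n-1$ and $\lambda=e^{-n/\alpha}\approx t^{-1/\alpha}$, so that $Q^nW(x)=\E_x[W(\lambda X_t);\tau>t]$. By H\"older's inequality and Lemma~\ref{l:moment}, the event $\{|X_t-x|>|x|\}$ contributes $o(W(x))$ as $|x|\to\infty$. On its complement, $1+\lambda|X_t|\le3\lambda|x|$ once $|x|\ge1/\lambda$. So it suffices to show that
\begin{equation}\label{e:bd}
\E_x[(1+\lambda\delta(X_t))^\kappa;\tau>t]\le C\lambda^\kappa\delta(x)^\kappa .
\end{equation}
This is trivial for $\kappa=0$. For $\kappa>0$, (H2) and scaling give
\[
\P_x(\tau>t)\le Ct^{-\kappa/\alpha}\delta(x)^\kappa,\qquad\E_x[\tau\wedge t]\le Ct^{1-\kappa/\alpha}\delta(x)^\kappa .
\]
By \eqref{e:exit} with $T=\tau\wedge t$,
\[
\E_x[|X_t-x|^\kappa;\tau>t]\le t^{\kappa/\alpha}\P_x(\tau>t)+C\,\E_x[\tau\wedge t]\int_{t^{1/\alpha}}^\infty r^{\kappa-\alpha-1}\rd r\le C\delta(x)^\kappa .
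\]
Since $\delta(X_t)\le\delta(x)+|X_t-x|$, we obtain \eqref{e:bd}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}
Let $r$ be the spectral radius of $Q$. We have $Q^n1(x)=\P_x(\tau>e^n-1)$, so (H3) gives $r\ge e^{-q}>e^{-\gamma/\alpha}$. By Lemma~\ref{l:qc} and Nussbaum's formula for the essential spectral radius \cite{Nu}, every spectral value of modulus greater than $e^{-\gamma/\alpha}$ is isolated and is a pole of the resolvent, with a spectral projection of finite rank. The Perron--Frobenius argument that follows is classical.

For $|z|>r$ we have $|(z-Q)^{-1}f|\le(|z|-Q)^{-1}|f|$, so $r$ itself is a pole. Let $j$ be its order and
\[
A=\lim_{z\downarrow r}(z-r)^j\sum_{n\ge0}z^{-n-1}Q^n .
\]
Then $A$ is a nonzero positive operator and $QA=AQ=rA$. The function $\varphi=AW$ is nonzero, and $Q\varphi=r\varphi$. So it is continuous, and it is strictly positive by \eqref{e:pos}. Fix $x_0\in\Gamma$. The functional $f\mapsto Af(x_0)$ is a nonzero norm limit of positive measures, hence a measure. Normalize it to a probability measure $\mu$. Then $\mu(W)<\infty$ and $\mu Q=r\mu$. Since $A^2W(x_0)=A\varphi(x_0)>0$, while $j\ge2$ would give $A^2=0$, the pole is simple. We rescale $\varphi$ so that $\mu(\varphi)=1$.

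Suppose $Qf=zf$ with $|z|=r$ and $f\ne0$. Then $r|f|\le Q|f|$, and integration against $\mu$ shows that equality holds at some point. As $f$ is continuous and the kernel is strictly positive, $f$ is a constant multiple of $|f|$. Hence $z=r$ and $\mu(f)\neq0$. Applying this to $f-\mu(f)\varphi$ we get $f=\mu(f)\varphi$. Thus $r$ is an algebraically simple eigenvalue, and the rest of the spectrum lies in a disc of smaller radius.

Each $Q_s$ commutes with $Q$, so $Q_s\varphi=c(s)\varphi$. The function $c(s)$ is positive, multiplicative and locally bounded, so $c(s)=r^s$. Write $r=e^{-\beta/\alpha}$. Then $\beta\le\alpha q$, and $\beta\ge0$ because $r=\mu(Q1)\le1$. We conclude that for some $\eta>0$,
\begin{equation}\label{e:gap}
\big\|e^{s\beta/\alpha}Q_sf-\mu(f)\varphi\big\|\le Ce^{-s\eta/\alpha}\|f\|,\qquad s\ge0,\ f\in\mathcal B .
\end{equation}
Applying \eqref{e:gap} to $Q_uf$ and letting $s\to\infty$ gives $\mu Q_u=r^u\mu$, which is \eqref{e:qsd}.

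Let $M=P^\Gamma_1\varphi$. By \eqref{e:inter}, $M$ is homogeneous of degree $\beta$. By \eqref{e:gap}, $t^{\beta/\alpha}\P_x(\tau>t)\to\varphi(x)$. By \eqref{e:inter}, the same expression equals $t^{\beta/\alpha}P^\Gamma_1Q_{\log t}1(x)$, which tends to $M(x)$. So $M=\varphi$ and $P^\Gamma_1M=M$, and scaling gives $P^\Gamma_tM=M$ for all $t$.

Let $y\in\Gamma$, $|y|\le1$ and $\theta=y/|y|$. By \eqref{e:inter} and \eqref{e:gap} with $e^{-s/\alpha}=|y|$,
\[
|P^\Gamma_1f(y)-M(y)\mu(f)|\le C|y|^{\beta+\eta}P^\Gamma_1W(\theta),\qquad|f|\le1 .
\]
By Lemma~\ref{l:moment}, $P^\Gamma_1W(\theta)\le C$. Taking $y=t^{-1/\alpha}x$ we get \eqref{e:general} with $m(x)=|x|^\beta$.

Finally, let $\sigma(\Gamma)>0$, so that $W=(1+|\cdot|)^\gamma$ with $\gamma<\alpha$. We need to show that $P_1^\Gamma W(\theta)\le CM(\theta)$. Let $x\in\Gamma$, $|x|\le1$ and $T=\tau_{\Gamma_2}\wedge1$. The strong Markov property, Lemma~\ref{l:moment} and \eqref{e:exit} give
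\[
P^\Gamma_1W(x)\le C\,\P_x(\tau_{\Gamma_2}>1)+C\,\E_x[W(X_T);|X_T-x|\ge1]\le C\,\E_xT .
\]
On the other hand, by \eqref{e:onejump},
\begin{equation}\label{e:Mlow}
M(x)=P^\Gamma_1M(x)\ge P^\Gamma_1(x,K)\inf_KM\ge c\,\E_x[\tau_{\Gamma_2}\wedge1].
\end{equation}
This gives \eqref{e:general} with $m=M$. \qed

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:cases}}
By Proposition~\ref{p:verify} we may use \eqref{e:general}. Denote its right-hand side by $E$, and apply it to $f=\id_A$ and $f=1$. If $|x|^\alpha\le t$ and $E\le M(x)/2$, the left-hand side of \eqref{e:main} is at most $4E/M(x)$. Otherwise we bound it by $1$. In all cases \eqref{e:main} holds with $C(x)=Cm(x)/M(x)$.

In Corollary~\ref{c:cases}, irreducibility follows from Lemma~\ref{l:irr}. In (i) we have (A). In (ii), if (A) fails, then the density vanishes on the open set $\Gamma\cap\S$. All its derivatives then vanish on the closure of this set, and Taylor's formula gives (B). In (iii), $\omega(\eps)$ is constant for small $\eps$, so a smooth convex cone satisfies (B) or (C). A planar sector of angle less than $\pi$ is convex and smooth. For any other sector, $\Gamma\cup(-\Gamma)$ omits at most one line, so (A) holds. \qed

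\subsection{Proof of Theorem~\ref{t:entrance}}
Define
\[
n_t(y)=(t/2)^{-\beta/\alpha}\int p^\Gamma_{t/2}\big((t/2)^{1/\alpha}z,y\big)\,\mu(\rd z).
\]
This function is positive and continuous, and has the stated scaling. Apply \eqref{e:general} at time $t/2$ to the integrand, which is bounded by $Ct^{-d/\alpha}$. This gives \eqref{e:hk}. Now let $x\to0$ along a ray. By \eqref{e:general} the measures $P^\Gamma_t(x,\cdot)/M(x)$ converge in total variation, and by \eqref{e:hk} their densities converge to $n_t$. Hence $\mu(\rd y)=n_1(y)\rd y$, and the equation for $n_{t+s}$ follows from the Chapman--Kolmogorov equations.

Let $X$ be isotropic. Then $p^\Gamma_t$ is symmetric and $p_t(z)\le Ct|z|^{-d-\alpha}$, see, e.g., \cite{BGR}, whose argument we follow for \eqref{e:hkup} below. Put $e(y)=\E_y[\tau\wedge1]$ and $T=\tau_{\Gamma\cap B(y,1)}$. By \eqref{e:exit}, $\P_y(T<1,X_T\in\Gamma)\le C\E_y[T\wedge1]$, and therefore $e(y)\approx\E_y[T\wedge1]$. We claim that
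\begin{equation}\label{e:hkup}
p^\Gamma_1(y,z)\le Ce(y)(1+|y-z|)^{-d-\alpha}.
\end{equation}
For $|y-z|\le4$ we use $p_1^\Gamma(y,z)\le C\P_y(\tau>1/2)$. For almost every $z$ with $|y-z|>4$, the strong Markov property gives
\[
p_1^\Gamma(y,z)\le\E_y[p_{1-T}(z-X_T);\,T<1,\ X_T\in\Gamma].
\]
Where $|X_T-z|\ge|y-z|/2$, the integrand is at most $C|y-z|^{-d-\alpha}$. On the remaining event the exit jump is longer than $|y-z|/4$, and \eqref{e:IW} bounds its contribution by $C|y-z|^{-d-\alpha}\E_y[T\wedge1]$. This proves \eqref{e:hkup}.

By \eqref{e:Mlow}, $e(x)\le CM(x)$ for $|x|\le1$. So \eqref{e:hk} and \eqref{e:hkup} give $n_1(z)\le C(1+|z|)^{-d-\alpha}$. Since $n_2=P^\Gamma_1n_1$, another use of \eqref{e:hkup} gives $n_2(y)\le Ce(y)(1+|y|)^{-d-\alpha}$.

For the lower bound fix two closed balls in $\Gamma$ at distance greater than $4$. One of them, say $K$, is at distance at least $2$ from $y$. By the strong Markov property and \eqref{e:IW},
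\[
n_2(y)\ge\E_y[n_{2-T}(X_T);\,T<1,\ X_T\in K]\ge c(1+|y|)^{-d-\alpha}\E_y[T\wedge1].
\]
As $e(2^{1/\alpha}y)\approx e(y)$, scaling yields \eqref{e:n1}. \qed

\section{Cones with no Yaglom limit}\label{s:counter}

In both examples the process can survive by a rare jump of length about $R_k$ along the boundary, for a very sparse sequence $R_k$. Such jumps dominate shortly before time $R_k^\alpha$ and destroy regular variation of the survival probability.

\subsection{A criterion}
Fix an integer $N\ge2$. Let $R_k=4^{k^4}$ for $k\ge0$. For $k\ge1$ let
\[
\gamma_k=N+\frac1k,\qquad r_k=R_k^{\gamma_{k+1}/\gamma_k},\qquad m_k=2^{-k}R_k^{-2-\gamma_{k+1}},\qquad
f_k(r)=r^2\Big(\frac{1+r}{1+r/r_k}\Big)^{\gamma_k}.
\]
In this section constants do not depend on $k$. The function $f_k(r)/r^2$ is increasing, and
\begin{equation}\label{e:fk}
r|f_k'(r)|+r^2|f_k''(r)|\le Cf_k(r),\qquad f_k(Rr)\le R^2(R\wedge r_k)^{\gamma_k}f_k(r)\quad(R\ge1).
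\end{equation}
For all $j,k\ge1$ we have $(R_j\wedge r_k)^{\gamma_k}\le R_j^{\gamma_{j+1}}$. Indeed, $\gamma_k\le\gamma_{j+1}$ if $j<k$, and $r_k^{\gamma_k}=R_k^{\gamma_{k+1}}\le R_j^{\gamma_{j+1}}$ if $j\ge k$. Therefore
\begin{equation}\label{e:sum}
\sum_{j\ge1}m_jf_k(R_jr)\le f_k(r),\qquad r>0,\ k\ge1 .
\end{equation}

\begin{lemm}\label{l:crit}
Let $\Gamma$ be irreducible and $x\in\Gamma$. Let $\ell$ and $v$ be positive $C^2$ functions on $\Gamma$, homogeneous of degrees $1$ and $b\ge0$, and let $V_k=\id_\Gamma\,v\,f_k(\ell)$. Suppose that
\begin{itemize}
\item[(i)] $\L V_k\le0$ on $\Gamma$ for all $k\ge1$;
\item[(ii)] $\P_x(\tau>cR_k^\alpha)\ge c\,m_kR_k^{-b}$ for some $c>0$ and all large $k$.
\end{itemize}
Then $\P_x(t^{-1/\alpha}X_t\in\cdot\,|\,\tau>t)$ does not converge weakly to a probability measure on $\Gamma$.
\end{lemm}
\begin{proof}
Suppose that it converges to $\mu$, and let $S(r)=\P_x(\tau>r^\alpha)$. For $\lambda>1$ the function $y\mapsto\P_y(\tau>\lambda^\alpha-1)$ is positive, bounded and continuous on $\Gamma$. By the Markov property and scaling, $S(\lambda r)/S(r)\to\P_\mu(\tau>\lambda^\alpha-1)>0$. So $S$ is regularly varying \cite[Theorem 1.4.1]{BGT}.

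There is a compact $F\subset\Gamma$ such that $\P_x(X_{r^\alpha}\in rF\,|\,\tau>r^\alpha)\ge1/2$ for large $r$. For such $r$, Lemma~\ref{l:super} and \eqref{e:fk} give
\[
C\ge V_k(x)\ge\tfrac12S(r)\inf_{rF}V_k\ge c\,S(r)\,r^bf_k(r).
\]
Taking $r=r_k$ we obtain $S(r_k)\le Cr_k^{-b-2-\gamma_k}$ for large $k$. In particular the index of $S$ is at most $-b-4$, and Potter's bound \cite[Theorem 1.5.6]{BGT} yields
\[
S(R_k)/S(r_k)\le C(R_k/r_k)^{-b-3}.
\]
On the other hand, (ii) and regular variation give $S(R_k)\ge c2^{-k}R_k^{-b-2-\gamma_{k+1}}$. Since $r_k^{\gamma_k}=R_k^{\gamma_{k+1}}$,
\[
S(R_k)/S(r_k)\ge c\,2^{-k}(R_k/r_k)^{-b-2}.
\]
Hence $R_k/r_k\le C2^k$. But $\log_4(R_k/r_k)=k^3/((k+1)\gamma_k)\ge k^2/(2N+2)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}(a)}\label{s:quadrant}
Let $\Gamma=(0,\infty)^2$. For $0<u\le1$, let $\L_ug(x)$ be the value at $s=0$ of $\Delta^{\alpha/2}$ applied to $s\mapsto g(x_1+s,x_2-us)$. We define $X$ by
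\[
\L=\int_0^1\L_u\,w(u)\,\rd u,\qquad w(u)=w_0(u)+\epsilon\sum_{j\ge1}m_jR_j^{1+\alpha/2}\chi(R_ju).
\]
Here $\chi$ and $w_0$ are smooth probability densities supported in $[1,2]$ and $[u_0,1]$, respectively. The numbers $u_0\in(1/2,1)$ and $\epsilon>0$ are chosen below. The $j$th term of the series has $C^N$ norm at most $C2^{-j}$. So $X$ is a symmetric $\alpha$-stable process with a $C^N$ spectral density, and $\Gamma$ is irreducible by Lemma~\ref{l:irr}. We apply Lemma~\ref{l:crit} with $\ell=x_1+x_2$, $v=(x_1x_2)^{\alpha/2}$ and $b=\alpha$.

\emph{Condition {\rm(i)}.} We first note that
\begin{equation}\label{e:C2}
|\Delta^{\alpha/2}(\rho\psi)|\le C\|\psi\|_{C^2[0,1]}\quad\text{on }(0,1).
\end{equation}
To see this at $y_0$, split $\psi$ into its first-order Taylor polynomial at $y_0$ and the remainder. The polynomial is covered by \eqref{e:getoor}, and the remainder contributes at most $C\|\psi''\|_\infty\int_0^1|y-y_0|^{1-\alpha}\rd y$.

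Write $f=f_k$, fix $x\in\Gamma$, and let $L=x_1+x_2/u$, so that $\ell(x)\le L\le\ell(x)/u$. The line through $x$ with direction $(1,-u)$ consists of the points $(Ly,uL(1-y))$, $y\in\R$. On this line $V_k$ equals $L^\alpha u^{\alpha/2}\rho(y)\psi(y)$, where $\psi(y)=f(Lu+L(1-u)y)$ for $0\le y\le1$. Hence
\[
\L_uV_k(x)=u^{\alpha/2}\Delta^{\alpha/2}(\rho\psi)(x_1/L).
\]
By \eqref{e:fk} and monotonicity of $f(r)/r^2$, we have $\|\psi-f(L)\|_{C^2[0,1]}\le C(1-u)f(L)$. So \eqref{e:getoor} and \eqref{e:C2} give
\[
\L_uV_k(x)\le u^{\alpha/2}f(L)\big(C(1-u)-c_\alpha\big).
\]
Choose $u_0$ so that $C(1-u_0)\le c_\alpha/2$. Integrating against $w$ and using \eqref{e:sum}, we get
\[
\L V_k(x)\le-cf(\ell(x))+C\epsilon\sum_{j\ge1}m_jf(R_j\ell(x))\le(C\epsilon-c)f(\ell(x)).
\]
This is negative if $\epsilon$ is small.

\emph{Condition {\rm(ii)}.} Let $x\in\Gamma$ and $h=(x_1\wedge x_2)/4$; constants may now depend on $x$. The jumps $s(1,-u)$ with $1\le R_ku\le2$ and $hR_k/2\le s\le hR_k$ have intensity at least $cm_kR_k^{-\alpha/2}$. They lead from $B(x,h)$ to the set
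\[
A_k=\{y:\ y_1\ge hR_k/2,\ h\le y_2\le x_2+h\}.
\]
By \eqref{e:IW}, for large $k$ the process leaves $B(x,h)$ to $A_k$ with probability at least $cm_kR_k^{-\alpha/2}$.

Let $y\in A_k$, and let $T\ge\tau$ be the exit time of the second coordinate from $(0,\infty)$. For $t\ge1$ we have $\P_y(T>t)\ge ct^{-1/2}$ and $\E_y[T\wedge t]\le Ct^{1/2}$. On the event $\{\tau\le t<T\}$ we have $|X_{\tau\wedge t}-y|\ge hR_k/2$. By \eqref{e:exit},
\[
\P_y(\tau>t)\ge ct^{-1/2}-CR_k^{-\alpha}t^{1/2}.
\]
If $t$ is a small multiple of $R_k^\alpha$, this is at least $cR_k^{-\alpha/2}$. The strong Markov property gives (ii). \qed

In this example (H1) and (H2) hold with $a=N+2-\alpha/2$ and $\kappa=\alpha/2$. By (ii), $\E_x\tau^q=\infty$ whenever $\alpha q>\alpha+N+2=\alpha+a+\kappa$. So the threshold in (H3) is sharp. Every sector of angle less than $\pi$ is a linear image of the quadrant. Hence a planar sector has a Yaglom limit for all symmetric $\alpha$-stable processes if and only if its angle is at least $\pi$.

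\subsection{Proof of Theorem~\ref{t:counter}(b)}
Let $\L=\L^{(1)}+\L^{(2)}$, where $\L^{(i)}$ is $\Delta^{\alpha/2}$ acting on $x_i$. For a small $\epsilon\in(0,1)$, define $\epsilon_j$ by
\[
\epsilon_0^{1+\alpha}=\epsilon,\qquad\epsilon_j^{1+\alpha}=\epsilon\,m_jR_j^{2\alpha}\le\epsilon2^{-j}\quad(j\ge1).
\]
Let $I_j=(1/R_j,(1+\epsilon_j)/R_j)$, and let $\Gamma$ be the union of the sectors
\[
S_j=\{x:\ x_1>0,\ x_2/x_1\in I_j\},\qquad j\ge0 .
\]
Each sector is connected and vertical jumps link any two of them, so $\Gamma$ is irreducible by Lemma~\ref{l:irr}. We apply Lemma~\ref{l:crit} with $\ell=x_1$, $b=0$, and $v=|I_j|^\alpha$ on $S_j$.

\emph{Condition {\rm(i)}.} Write $f=f_k$ and let $x\in S_i$. Here the constants do not depend on $\epsilon$ or $i$. For an interval $I$ we have $\Delta^{\alpha/2}\id_I\le-c|I|^{-\alpha}$ on $I$. Also, $\dist(I_i,I_j)\ge1/(2R_j)$ for $j\ne i$. Therefore
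\[
\L^{(2)}V_k(x)\le x_1^{-\alpha}f(x_1)\Big(-c+C\sum_{j\ne i}(|I_j|R_j)^{1+\alpha}\Big)\le(C\epsilon-c)\,x_1^{-\alpha}f(x_1).
\]
The horizontal line through $x$ meets $S_j$ in the interval $J_j=(x_2R_j/(1+\epsilon_j),\,x_2R_j)$. Since $x_1\in J_i\subset(x_1/2,2x_1)$, the contribution of $J_i$ to $\L^{(1)}V_k(x)$ is at most
\[
|I_i|^\alpha\Delta^{\alpha/2}\big(f\id_{(x_1/2,2x_1)}\big)(x_1)\le C\epsilon_0^\alpha\,x_1^{-\alpha}f(x_1).
\]
For $j\ne i$ we have $|J_j|\le\epsilon_jx_2R_j$ and $\dist(x_1,J_j)\ge x_2(R_i\vee R_j)/4$. So $J_j$ contributes at most
\[
C\epsilon_j^{1+\alpha}R_j^{-\alpha}\big(x_2(R_i\vee R_j)\big)^{-\alpha}f(x_2R_j).
\]
For $j<i$ we use $x_2R_j\le x_1\le x_2R_i$, and these terms sum to at most $C\epsilon\,x_1^{-\alpha}f(x_1)$. By \eqref{e:sum}, the terms with $j>i$ sum to at most $C\epsilon\,x_2^{-\alpha}f(x_2)$. This is also at most $C\epsilon\,x_1^{-\alpha}f(x_1)$, because $x_2\le2x_1$ and $r^{-\alpha}f(r)$ is increasing. Thus $\L V_k\le0$ if $\epsilon$ is small.

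\emph{Condition {\rm(ii)}.} Fix $x\in\Gamma$ and a ball $B\ni x$ with $\overline B\subset\Gamma$. Constants may now depend on $x$ and $\epsilon$, and $k$ is large. A horizontal line through a point of $B$ meets $S_k$ in an interval of length $\approx\epsilon_kR_k$, at distance $\approx R_k$. The points $z$ of its middle third have $z_1\approx R_k$ and $\delta(z)\ge2c_1\epsilon_k$, for some $c_1\in(0,1)$. By \eqref{e:IW}, the process leaves $B$ to such a point with probability at least $c\epsilon_kR_k^{-\alpha}$.

Starting from $z$, the mean exit time of $B(z,c_1\epsilon_k)$ is $c\epsilon_k^\alpha$. Vertical jumps from this ball to points $y\in S_0$ with $\delta(y)\ge cR_k$ have intensity at least $cR_k^{-\alpha}$. So the exit is to such a point with probability at least $c\epsilon_k^\alpha R_k^{-\alpha}$. Finally, $\P_y(\tau>cR_k^\alpha)\ge1/2$ by \eqref{e:exit}, if $c$ is small. Altogether,
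\[
\P_x(\tau>cR_k^\alpha)\ge c\,\epsilon_k^{1+\alpha}R_k^{-2\alpha}=c\,\epsilon\,m_k,
\]
which is (ii). \qed

\begin{thebibliography}{99}
\bibitem{ABGLW} G. Armstrong, K. Bogdan, T. Grzywny, \L. Le\.zaj, L. Wang, Yaglom limit for unimodal L\'evy processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023); arXiv:2110.00873.
\bibitem{BB} R. Ba\~nuelos, K. Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004), 263--288.
\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BGR} K. Bogdan, T. Grzywny, M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \emph{Ann. Probab.} 38 (2010), 1901--1923.
\bibitem{BJKP} K. Bogdan, T. Jakubowski, P. Kim, D. Pilarczyk, Self-similar solution for Hardy operator, \emph{J. Funct. Anal.} 285 (2023).
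\bibitem{BKLP} K. Bogdan, P. Knosalla, \L. Le\.zaj, D. Pilarczyk, Self-similar solution for fractional Laplacian in cones, \emph{Electron. J. Probab.} 29 (2024), 1--24.
\bibitem{BKK} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008), 345--381.
\bibitem{BPW} K. Bogdan, Z. Palmowski, L. Wang, Yaglom limit for stable processes in cones, \emph{Electron. J. Probab.} 23 (2018), no. 11, 1--19.
\bibitem{CDPW} W. Cygan, D. Denisov, Z. Palmowski, V. Wachtel, Stable random walks in cones, arXiv:2409.18200.
\bibitem{Dy} B. Dyda, Fractional calculus for power functions and eigenvalues of the fractional Laplacian, \emph{Fract. Calc. Appl. Anal.} 15 (2012), 536--555.
\bibitem{Ge} R. K. Getoor, First passage times for symmetric stable processes in space, \emph{Trans. Amer. Math. Soc.} 101 (1961), 75--90.
\bibitem{GNW} A. Guillin, B. Nectoux, L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, \emph{J. Eur. Math. Soc.} 26 (2024).
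\bibitem{HR} B. Haas, V. Rivero, Quasi-stationary distributions and Yaglom limits of self-similar Markov processes, \emph{Stochastic Process. Appl.} 122 (2012), 4054--4095.
\bibitem{IW} N. Ikeda, S. Watanabe, On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes, \emph{J. Math. Kyoto Univ.} 2 (1962), 79--95.
\bibitem{KRS} A. E. Kyprianou, V. Rivero, W. Satitkanitkul, Stable L\'evy processes in a cone, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 2066--2099.
\bibitem{L} \L. Le\.zaj, Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit, arXiv:2310.08570.
\bibitem{Nu} R. D. Nussbaum, The radius of the essential spectrum, \emph{Duke Math. J.} 37 (1970), 473--478.
\bibitem{V} D. Villemonais, Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory, arXiv:2510.19573.
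\end{thebibliography}

\end{document}
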